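\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}[1][]{\mathop{\mathpalette\Ind{}}\nolimits^{#1}}

\title[Generic expansion, Skolemization, and fusion]{Generic expansion, Skolemization, and fusion in theories without the strict order property}
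\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that interpolative fusion over a stable base preserves $\NSOP_n$, for every $n\geq 1$, and preserves $\NSOP$. For $\NSOP_1$, this removes the extra hypothesis from a theorem of Kruckman, Tran, and Walsberg, and we characterize Kim-independence in the fusion. It follows that generic expansion and generic Skolemization preserve all of these properties. In particular, an $\NSOP_n$ or $\NSOP$ theory eliminating $\exists^\infty$ has an expansion of the same kind with built-in Skolem functions, which extends the $\NSOP_1$ theorem of Kruckman and Ramsey. The hypothesis on $\exists^\infty$ cannot be dropped: we construct an $\omega$-stable theory all of whose expansions with Skolem functions have the strict order property.
\end{abstract}

\maketitle

\section{Introduction}

Any theory can be given Skolem functions, but a careless choice of witnesses may define an order and destroy whatever tameness the theory had. The natural remedy is to choose the witnesses generically. Winkler \cite{Win} showed that this is possible when $T$ is model complete and eliminates $\exists^\infty$. Such a theory has a generic Skolemization $T_{\Sk}$, and also a generic expansion $T_{L'}$ to any larger language $L'$. One would like to know how much complexity these constructions add. A generic predicate preserves simplicity \cite{CP}, while generic Skolem functions in general do not \cite{Nub}. Kruckman and Ramsey \cite{KrR} proved that both constructions preserve $\NSOP_1$. They deduced that every $\NSOP_1$ theory eliminating $\exists^\infty$ has an $\NSOP_1$ expansion with built-in Skolem functions.

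Kruckman, Tran, and Walsberg \cite{KTW1,KTW2} recognized Winkler's constructions as \emph{interpolative fusions}, in which theories $T_i$ are combined generically over a common reduct $T_\cap$. They proved that a fusion of $\NSOP_1$ theories over a stable base is $\NSOP_1$, provided that each $T_i$ satisfies their $T_\cap$-generic independence theorem \cite[Theorem 1.1]{KTW2}. They verified this condition when the $T_i$ are stable and when $T_\cap$ has disintegrated forking. The conjecture that stability of the base is enough is recorded in \cite{CDHJR}. Since $\NSOP_1=\NSOP_2=\NSOP_3$, by theorems of Mutchnik \cite{Mut} and Chernikov \cite{Che}, these results cover the first three levels of the strict order hierarchy. Their proofs depend on Kim-independence and do not apply above those levels. There are broad preservation theorems for other constructions and dividing lines, such as those of J.~Kim \cite{Kim}, but we know of none for generic Skolemization or fusion at $\NSOP_n$ with $n\geq 4$, or at $\NSOP$.

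We treat the whole hierarchy. Our main result is that \emph{if $T_\cap$ is stable and every $T_i$ is $\NSOP_n$ for a given $n\geq 1$, or every $T_i$ is $\NSOP$, then the same is true of the fusion whenever it exists} (Theorems~\ref{thm:nsopn}, \ref{thm:nsop1}, and~\ref{thm:nsop}). The case $n=1$ proves the conjecture above. Our proof bypasses the generic independence theorem, and we do not settle whether that statement always holds.

In Section~\ref{sec:ind}, we study systems of models indexed by the vertices and edges of a graph. Such a system can be realized in the fusion if it can be realized in each $T_i$ independently in the sense of $T_\cap$. To obtain this independence, we replace vertices by long sequences and then choose suitable members of the sequences. This device comes from the proof of the algebraically reasonable independence theorem in \cite{KrR}. We need a two-dimensional form of it for forking (Lemma~\ref{lem:grid}).

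Section~\ref{sec:pres} contains the preservation theorems. For $\NSOP_n$ with $n\geq 3$, the graph is a cycle. For $\NSOP_1$, it is a triangle with an ultrapower as one of its edges, and the argument also identifies Kim-independence in the fusion. The strict order property is not defined by a forbidden finite graph, so it needs a further idea. We show that a formula with the strict order property agrees, on a suitable type and part of its chain, with a Boolean combination of formulas from the separate languages, up to finitely many errors. The section ends with a fusion of two simple theories, over a simple base, which has the strict order property.

In Section~\ref{sec:sk}, we deduce that $T_{\Sk}$ and $T_{L'}$ inherit $\NSOP_n$ and $\NSOP$ from $T$, and we obtain expansions with built-in Skolem functions. The definition of these expansions uses elimination of $\exists^\infty$, but one might hope that some other Skolemization works in general. We show that this is false, at every level of the hierarchy at once. There is an $\omega$-stable theory with a definable two-to-one map such that adding any section of the map creates the strict order property (Theorem~\ref{thm:counter}).

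\section{Fusions and independence}\label{sec:ind}

\subsection{Preliminaries on fusions}

\begin{defn}
Let $T$ be a complete theory.
\begin{enumerate}
\item A formula $\rho(x,y)$ has an \emph{infinite chain} if there are $(a_t)_{t<\omega}$ with $\rho(a_s,a_t)$ for all $s<t$. For $n\geq 3$, $T$ is $\NSOP_n$ if every such formula has a directed $n$-cycle \cite{She96}.
\item $T$ has the \emph{strict order property} if there are $\varphi(x;y)$ and $(a_t)_{t<\omega}$ such that the sets defined by $\varphi(x;a_t)$ are strictly increasing. Otherwise $T$ is $\NSOP$.
\end{enumerate}
\end{defn}

We will use $\NSOP_1$ only through Fact~\ref{fact:kim}. It is equivalent to $\NSOP_2$ \cite{Mut}, and each $\NSOP_n$ implies $\NSOP$. We call an incomplete theory stable, $\NSOP_n$, or $\NSOP$ if all of its completions are.

\begin{defn}[\cite{KTW1}]
Let $(L_i)_{i\in I}$ be languages with the same sorts, any two of which intersect in $L_\cap$. Let $T_i$ be model complete $L_i$-theories which all have the same set $T_\cap$ of $L_\cap$-consequences. Put $L_\cup=\bigcup_i L_i$ and $T_\cup=\bigcup_i T_i$. The \emph{interpolative fusion} $T^*$ is the model companion of $T_\cup$, if this exists.
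\end{defn}

Model completeness of the $T_i$ is no restriction, since the language-independent definition in \cite{KTW1} reduces to this one by Morleyization.

From here through Section~\ref{sec:nsop}, \emph{we assume that $T^*$ exists and that $T_\cap$ is stable}. Fix a saturated monster model $\MM\models T^*$, with reducts $\MM_i$ and $\MM_\cap$. A \emph{model}, \emph{$L_i$-model}, or \emph{$L_\cap$-model} is a small elementary substructure of $\MM$, $\MM_i$, or $\MM_\cap$, respectively. We identify sets with tuples enumerating them. The symbols $\tp$ and $\equiv$ refer to $\MM$, and $\tp_i$ and $\equiv^i$ refer to $\MM_i$. The symbol $\ind$ and the word ``independent'' always refer to forking in $\MM_\cap$. The letter $\mu$ denotes an infinite cardinal with $\mu\geq |I|+|L_\cup|$.

The next lemma is contained in \cite[Section 2.1]{KTW2}.

\begin{lem}\label{lem:fusion}
\begin{enumerate}
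\item If $M$ is a model and the tuples $c^i$, for $i\in I$, have the same $L_\cap$-type over $M$, then there is $c$ with $c\equiv^i_M c^i$ for all $i$.
\item If $E$ is a model and $E'\equiv^i E$ for all $i$, then $E'\equiv E$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), Robinson joint consistency realizes $\bigcup_i\tp_i(c^i/M)$ in a model of $T_\cup$ containing $M$. Embed this in a model $N$ of $T^*$. The embedding is elementary in each $L_i$, and $M\prec N$, so we may embed $N$ in $\MM$ over $M$. For (2), the map $E\to E'$ embeds a model of $T^*$ in $\MM$, so it is elementary.
\end{proof}

We use the forking calculus for stable theories freely \cite{She90}, including the following facts.

\begin{fact}\label{fact:stable}
\begin{enumerate}
\item If the type of $a$ over $BC$, in any of our languages, is finitely satisfiable in $C$, then $a\ind_C B$.
\item If $(F_j)_j$ is independent over $A$ and $|C|\leq\mu$, then $F_j\ind_A C$ for all but at most $\mu$ indices $j$.
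\item In $\MM_\cap^{\mathrm{eq}}$, if $\acl(C)\cap\dcl(RC)=\dcl(C)$, then the type of $R$ over $C$ is stationary.
\end{enumerate}
\end{fact}

\subsection{Independent systems}

\begin{defn}
Let $\Gamma$ be a finite simple graph without isolated vertices, and let $M$ be a model. A \emph{$\Gamma$-system} over $M$ consists of $L_\cap$-models $A_v\supseteq M$, for the vertices $v$, and $E_e\supseteq A_uA_v$, for the edges $e=\{u,v\}$. We call these models the \emph{vertices} and \emph{edges} of the system. The \emph{type of an edge} is the type of $(E_e,A_u,A_v)$ over $M$. The system is \emph{independent} if the vertices are independent over $M$, and each $E_e$ is independent over $A_uA_v$ from the union of all the vertices and all the other edges.
\end{defn}

\begin{lem}\label{lem:triangle}
Consider a triangle over $M$ with vertices $A,B,D$ and edges $G\supseteq AB$, $H\supseteq AD$, and $E\supseteq BD$. It is independent if
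\[
B\ind_M D,\qquad A\ind_M E,\qquad G\ind_A H,\qquad E\ind_{BD}GH.
\]
\end{lem}

\begin{proof}
The first two conditions make the vertices independent. The last two give $G\ind_{AB}H$ and $G\ind_{BH}E$, so $G\ind_{AB}HE$. The argument for $H$ is the same.
\end{proof}

The following is a case of Shelah's uniqueness theorem for stable systems \cite[Chapter XII]{She90}; see also \cite{Hru}. We include a proof.

\begin{lem}\label{lem:unique}
The $L_\cap$-type over $M$ of an independent $\Gamma$-system is determined by the $L_\cap$-types of its edges.
\end{lem}

\begin{proof}
We work in $\MM_\cap^{\mathrm{eq}}$. The joint type of the vertices is determined, by stationarity over $M$. Now add the edges one at a time. Let $e=\{u,v\}$ be the next edge, let $C=A_uA_v$, and let $R$ be the union of the vertices and the earlier edges. Since $R\ind_C E_e$, it is enough to show that the type of $R$ over $C$ is stationary. So we take $d\in\acl(C)\cap\dcl(R)$ and show that $d\in\dcl(C)$.

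For an earlier edge $f=\{u',v'\}$, put $D_f=\acl(A_{u'}A_{v'})$. We can replace the $E_f$ by the $D_f$, one at a time, while keeping $d$ in the definable closure. Indeed, suppose $d\in\dcl(E_fR')$, where $R'$ consists of the vertices, some other edges, and some sets $D_{f'}$. Then $E_f\ind_{D_f}\acl(R')$. Hence the type of $E_f$ over $\acl(R')$ is invariant under every automorphism fixing $D_fR'$ pointwise. Since $d\in\acl(R')$ is the value of a definable function at $E_fR'$, each such automorphism fixes $d$. Thus $d\in\dcl(D_fR')$.

At the end, we have $d=h(d_1,\dots,d_m,c,w)$, where $h$ is a definable function, $c\in C$, and $w$ is a tuple from the vertices other than $u$ and $v$. No earlier edge contains both $u$ and $v$, so we may assume that each $d_j$ is algebraic over $wA_u$ or over $wA_v$. The existence of such $d_j$, with explicit bounds on the number of solutions of the algebraic formulas, is expressed by a formula in $w$ over $\acl(C)$. As $w\ind_M C$, this formula has a solution in $M$. The corresponding $d_j$ lie in $\acl(A_u)=\dcl(A_u)$ or in $\acl(A_v)=\dcl(A_v)$. So $d\in\dcl(C)$.
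\end{proof}

\begin{prop}\label{prop:amalg}
For each edge $e$ of $\Gamma$, let $p_e$ be the type over $M$ of a triple of models $(E,A,B)$ with $M\subseteq A,B\subseteq E$. Suppose that for each $i$ there is an independent $\Gamma$-system $\mathcal{S}^i$ over $M$ whose edges realize the restrictions of the $p_e$ to $L_i$. Then there is a $\Gamma$-system $\mathcal{S}$ whose edges realize the $p_e$, with $\mathcal{S}\equiv^i_M\mathcal{S}^i$ for all $i$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:unique}, the $\mathcal{S}^i$ have the same $L_\cap$-type over $M$. Lemma~\ref{lem:fusion}(1) gives $\mathcal{S}$, and Lemma~\ref{lem:fusion}(2) shows that its edges realize the $p_e$.
\end{proof}

\subsection{Grids}

\begin{defn}
A \emph{grid} consists of sets $A_s$, $B_t$, and $E_{st}\supseteq A_sB_t$, for $s\in S$ and $t\in S'$, such that:
\begin{itemize}
\item[(G1)] The columns $F_t=\bigcup_s E_{st}$ are independent over $\bigcup_s A_s$.
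\item[(G2)] For each $t$, the family $(E_{st})_{s\in S}$ is independent over $B_t$.
\end{itemize}
\end{defn}

The point of the definition is that the entries of a large grid cannot all be controlled by data attached to the rows and columns separately.

\begin{lem}\label{lem:grid}
Suppose we have a grid with $|S|=\mu^+$ and $|S'|\geq\mu^{++}$, and sets $C_s$ and $D_t$ of size at most $\mu$. Then $E_{st}\ind_{A_sB_t}C_sD_t$ for some $s$ and $t$.
\end{lem}

\begin{proof}
Put $A=\bigcup_s A_s$ and $C=\bigcup_s C_s$. By (G1) and Fact~\ref{fact:stable}(2), applied with $\mu^+$, there is $t$ with $F_t\ind_A C$. For $s\in S$, let $F^s=\bigcup_{s'\neq s}E_{s't}$. By (G2), $E_{st}\ind_{A_sB_t}AF^s$. By the choice of $t$, $E_{st}\ind_{AF^s}C$. Therefore
\[
E_{st}\ind_{A_sB_t}ACF^s\quad\text{for all }s.
\]
In particular, $(E_{st})_s$ is independent over $ACB_t$, so there is $s$ with $E_{st}\ind_{ACB_t}D_t$. Now use the displayed relation and transitivity.
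\end{proof}

We have two sources of grids. The first is the Ehrenfeucht--Mostowski construction.

\begin{defn}
Let $N$ be a model and let $\Phi$ be a family of functions on $N$, possibly including constants, which contains Skolem functions for all $L_\cup$-formulas. Let $J$ be a linear order and let $(a_t)_{t\in\omega+J+\omega^*}$ be a sequence in $N$. Suppose that the truth value of any $L_\cup$-formula applied to $\Phi$-terms in $a_{t_1},\dots,a_{t_n}$ depends only on the order type of $(t_1,\dots,t_n)$. For $S\subseteq J$, let $M_S$ be the model generated under $\Phi$ by $\{a_t\mid t\in\omega\cup S\cup\omega^*\}$. We call $(M_S)_{S\subseteq J}$ an \emph{EM system}, with \emph{base} $M=M_\emptyset$.
\end{defn}

We write $M_s$ for $M_{\{s\}}$, $M_{st}$ for $M_{\{s,t\}}$, and so on, and we enumerate these models by terms. By Ramsey's theorem and compactness, given any infinite sequence and any $J$, there is an EM system with $|\Phi|\leq\mu$ whose sequence is locally based on the given one.

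\begin{lem}\label{lem:em}
In an EM system:
\begin{enumerate}
\item If $S_0<S_1<\dots$ are subsets of $J$, indexed by an ordinal, then the models $M_{S_\alpha}$ are independent over $M$.
\item If $S<S'$, then the models $M_s,M_t,M_{st}$, for $s\in S$ and $t\in S'$, form a grid.
\end{enumerate}
\end{lem}

\begin{proof}
A formula involves only finitely many indices. So we can move the largest of its indices in $J$ into $\omega^*$, or the smallest into $\omega$, without changing its truth value. Moving indices in $S_\alpha$ into $\omega^*$ shows that the type of $M_{S_\alpha}$ over the earlier models is finitely satisfiable in $M$. Moving $t$ into $\omega^*$ shows that the type of $F_t$ over $\bigcup_{s\in S}M_s$ and the earlier columns is finitely satisfiable in $\bigcup_{s\in S}M_s$. Moving $s$ into $\omega$ shows that the type of $M_{st}$ over $M_t\cup\bigcup_{s'\in S,\,s'>s}M_{s't}$ is finitely satisfiable in $M_t$. Apply Fact~\ref{fact:stable}(1).
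\end{proof}

The second source is ultrapowers, which give grids over a prescribed base. A \emph{coheir sequence} over $M$ is a Morley sequence in a global type finitely satisfiable in $M$. If $M\subseteq D$ are models and $\U$ is an ultrafilter, we embed $D^\U$ in $\MM$ over $D$. Thus $D^\U$ is a model containing both $D$ and $M^\U$.

\begin{lem}\label{lem:ultra}
Given $M\subseteq D$ and $\U$, there is a grid $(D_s,B_t,E_{st})_{s<\mu^+,\,t<\mu^{++}}$ such that:
\begin{enumerate}
\item $(E_{st},D_s,B_t)\equiv_M(D^\U,D,M^\U)$ for all $s,t$.
\item $(D_s)_s$ and $(B_t)_t$ are coheir sequences over $M$, and the type of $(B_t)_t$ over $(D_s)_s$ is finitely satisfiable in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(D_s)_s$ be a coheir sequence over $M$ in $\tp(D/M)$, contained in a model $N$. Let $\Lambda$ be the index set of $\U$, and take a variable $x_f$ for each $f\colon\Lambda\to N$. Let $r$ be the global type containing $\theta(x_{f_1},\dots,x_{f_n};c)$ when $\theta(f_1(\lambda),\dots,f_n(\lambda);c)$ holds for $\U$-almost all $\lambda$. Take a Morley sequence $(N_t)_t$ in $r$ over $N$. Each $N_t$ is a copy of $N^\U$ over $N$. Let $B_t$ and $E_{st}$ be the copies of $M^\U$ and $D_s^\U$ inside it. Then (1) holds.

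For $Z\subseteq N$, the restriction of $r$ to functions with values in $Z$ is finitely satisfiable in $Z$. Taking $Z=M$ gives (2), and taking $Z=\bigcup_s D_s$ gives (G1). Finally, the type of $D_s$ over $M$ and its predecessors is finitely satisfiable in $M$. Choosing witnesses in $M$ coordinate by coordinate and using \L o\'s's theorem, we see that the type of $E_{st}$ over $B_t\cup\bigcup_{s'<s}E_{s't}$ is finitely satisfiable in $B_t$. This gives (G2).
\end{proof}

\section{Preservation under fusion}\label{sec:pres}

\subsection{Preservation of $\NSOP_n$}

The argument works just as well for graphs other than cycles.

\begin{defn}
Let $\Gamma$ be a finite connected directed graph with at least one arrow, no loops, and no pair of opposite arrows. A complete theory is $\NSOP_\Gamma$ if, for every formula $\rho(x,y)$ with an infinite chain, there are tuples $(c_v)_{v\in\Gamma}$ such that $\rho(c_u,c_v)$ holds for every arrow $u\to v$.
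\end{defn}

Directed cycles give the properties $\NSOP_n$. By compactness, each of Mutchnik's properties $\NSOP_r$, for real $r\geq 3$ \cite{Mut25}, is a conjunction of properties $\NSOP_\Gamma$.

\begin{thm}\label{thm:nsopn}
If every $T_i$ is $\NSOP_\Gamma$, then so is $T^*$. In particular, fusion over a stable base preserves $\NSOP_n$ for every integer $n\geq 3$, and $\NSOP_r$ for every real $r\geq 3$.
\end{thm}

\begin{proof}
Number the vertices $1,\dots,m$. Put $\lambda_1=\mu^{++}$ and $\lambda_{v+1}=(2^{\lambda_v})^+$. Order $J=\omega\times\lambda_m$ lexicographically, and let $S_n=\{n\}\times\lambda_m$. Given $\rho$ with an infinite chain, take an EM system on $J$ with $|\Phi|\leq\mu$ and $\rho(a_s,a_t)$ for all $s<t$. Let $p=\tp(M_{st},M_s,M_t/M)$ for $s<t$. By Proposition~\ref{prop:amalg}, it suffices to find, for each $i$, an independent $\Gamma$-system in which every arrow realizes the restriction of $p$ to $L_i$.

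Fix $i$. The sequence $(M_{S_n})_{n<\omega}$ is indiscernible. Since $T_i$ is $\NSOP_\Gamma$, compactness gives tuples $N_v$ with $(N_u,N_v)\equiv^i(M_{S_0},M_{S_1})$ for every arrow $u\to v$. As $\Gamma$ is connected, the $N_v$ contain the same copy of $M$, which we may take to be $M$ itself. For each arrow $e=(u,v)$, choose $\sigma_e\in\Aut(\MM_i/M)$ sending $(M_{S_0},M_{S_1})$ to $(N_u,N_v)$. Let $A_{v,\alpha}$ be the subtuple of $N_v$ corresponding to $M_{(0,\alpha)}\subseteq M_{S_0}$, and let $E_{e,\alpha,\beta}=\sigma_e(M_{(0,\alpha)(1,\beta)})$. Each $\bar\alpha\in\prod_v\lambda_v$ now determines a system with vertices $A_{v,\alpha_v}$ and edges $E_{e,\alpha_u,\alpha_v}$, and its edges have the right $L_i$-types.

Suppose none of these systems is independent. Color $\bar\alpha$ by a vertex which forks with the other vertices over $M$, or by an edge at which independence fails. There is a monochromatic box $\prod_v Z_v$ with $|Z_v|=\lambda_v$. Indeed, there are at most $2^{\lambda_{m-1}}$ colorings of $\prod_{v<m}\lambda_v$, so $\lambda_m$ values of the last coordinate induce the same one, and we continue by induction.

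If the color of the box is a vertex $v$, fix the other coordinates. The $A_{v,\alpha}$ are independent over $M$ by Lemma~\ref{lem:em}(1), so we contradict Fact~\ref{fact:stable}(2). If the color is an edge $e=(u,v)$, fix the coordinates other than $u$ and $v$, and shrink $Z_u$ to size $\mu^+$. Every part of the system other than the edge $e$ depends on at most one of $\alpha_u$ and $\alpha_v$. So the union of these parts has the form $C_{\alpha_u}D_{\alpha_v}$, with both sets of size at most $\mu$. By Lemma~\ref{lem:em}(2), the sets $A_{u,\alpha},A_{v,\beta},E_{e,\alpha,\beta}$ form a grid on $Z_u\times Z_v$. This contradicts Lemma~\ref{lem:grid}.
\end{proof}

\subsection{Preservation of $\NSOP_1$ and Kim-independence}

Together with \cite{Mut} and \cite{Che}, the case $n=3$ of Theorem~\ref{thm:nsopn} already shows that $\NSOP_1$ is preserved. We now give a proof which uses neither of these results and which also describes Kim-independence. We write $\ind[K]$ for Kim-independence, and $\ind[K,i]$ for Kim-independence in $\MM_i$.

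\begin{fact}\label{fact:kim}
Let $T$ be a complete theory. Here $M$ and $N$ range over models of $T$.
\begin{enumerate}
\item \cite{KaR20} $T$ is $\NSOP_1$ if and only if, for all $M$ and $\varphi(x;b)$, whenever $\{\varphi(x;b_j)\mid j<\omega\}$ is consistent for one coheir sequence $(b_j)_j$ over $M$ starting with $b$, it is consistent for all such sequences.
\end{enumerate}
Suppose now that $T$ is $\NSOP_1$.
\begin{enumerate}
\setcounter{enumi}{1}
\item \cite{KaR20} We have $a\ind[K]_M b$ if and only if $\tp(a/Mb)$ is consistent along some, equivalently every, coheir sequence over $M$ starting with $b$. This holds if $\tp(a/Mb)$ is finitely satisfiable in $M$. For fixed $b$, it is a type-definable condition on $a$. The relation $\ind[K]$ is symmetric and satisfies extension.
\item \cite{KaR20} (Chain condition) If $a\ind[K]_M b$ and $(b_t)_t$ is a coheir sequence over $M$ in $\tp(b/M)$, then there is $a'\ind[K]_M(b_t)_t$ with $a'b_t\equiv_M ab$ for all $t$.
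\item \cite{KaR21} (Transitivity) If $M\prec N$, $a\ind[K]_M N$, and $a\ind[K]_N b$, then $a\ind[K]_M Nb$.
\item \cite[Theorem 2.13]{KrR} If $a_0\equiv_M a_1$, $a_0\ind[K]_M b$, $a_1\ind[K]_M c$, and $b\ind[K]_M c$, then there is $a$ with $a\equiv_{Mb}a_0$, $a\equiv_{Mc}a_1$, $a\ind[K]_M bc$, and $b\ind[K]_M ac$.
\end{enumerate}
\end{fact}

For the rest of this subsection, assume that every $T_i$ is $\NSOP_1$. A coheir sequence is a Morley sequence in the stable reduct, so $a\ind[K,i]_M b$ implies $a\ind_M b$.

The next lemma adapts \cite[Lemma 2.16]{KrR}. Related statements for stable reducts are proved in \cite{KTW2}.

\begin{lem}\label{lem:reasonable}
Work in $\MM_i$. Let $M\subseteq A$ be $L_i$-models. Suppose that $A\ind[K]_M b$ and $A\ind[K]_M d$, and that $b^*\equiv_M b$, $d^*\equiv_M d$, and $b^*\ind[K]_M d^*$. For any tuples $G\supseteq Ab$ and $H\supseteq Ad$, there are $G'b'\equiv_A Gb$ and $H'd'\equiv_A Hd$ such that
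\[
b'd'\equiv_M b^*d^*,\qquad A\ind[K]_M b'd',\qquad G'\ind_A H'.
\]
\end{lem}

\begin{proof}
Take $\mu\geq|H|$, and let $(G_\alpha b_\alpha)_{\alpha<\mu^+}$ be a coheir sequence over $A$ in the type of $Gb$ over $A$. By transitivity, $b_\alpha\ind[K]_M Ab_{<\alpha}$.

We claim that there is $d'\equiv_A d$ with $b_\alpha d'\equiv_M b^*d^*$ and $b_\alpha d'\ind[K]_M A$ for all $\alpha$. These conditions are type-definable, so by indiscernibility it suffices to satisfy them for $\alpha<n$, for each finite $n$. We do so inductively by a tuple $d_n$ with $d_n\ind[K]_M Ab_{<n}$, starting with $d_0=d$. Given $d_n$, choose $d''$ with $b_nd''\equiv_M b^*d^*$. Apply Fact~\ref{fact:kim}(5) to $d_n$ over $Ab_{<n}$ and $d''$ over $b_n$. We get $d_{n+1}$ realizing both types, with $d_{n+1}\ind[K]_M Ab_{\leq n}$ and $Ab_{<n}\ind[K]_M b_nd_{n+1}$. This proves the claim.

Choose $H'$ with $H'd'\equiv_A Hd$. The $G_\alpha$ are independent over $A$, so $G_\alpha\ind_A H'$ for some $\alpha$. Take $G'b'=G_\alpha b_\alpha$.
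\end{proof}

\begin{prop}\label{prop:kimtriangle}
Let $M\subseteq D$ be models, and put $B=M^\U$ and $E=D^\U$. Suppose $A_1\equiv_M A_2$ are models containing $M$, with $A_1\ind[K,i]_M D$ and $A_2\ind[K,i]_M B$ for all $i$. Then there is $A$ with $A\equiv_D A_1$, $A\equiv_B A_2$, and $A\ind[K,i]_M E$ for all $i$.
\end{prop}

\begin{proof}
Choose models $H\supseteq A_1D$ and $G\supseteq A_2B$, and take $\mu\geq|G|+|H|$. Let $(D_s,B_t,E_{st})$ be the grid from Lemma~\ref{lem:ultra}. Put $b^*=(B_t)_t$ and $d^*=(D_s)_s$.

Fix $i$ and work in $\MM_i$. Then $b^*\ind[K]_M d^*$. By the chain condition, there are a copy $A$ of $A_1$ over $M$ and sequences $b=(B'_t)_t\equiv_M b^*$ and $d=(D'_s)_s\equiv_M d^*$, each Kim-independent from $A$ over $M$, with $AB'_t\equiv_M A_2B$ and $AD'_s\equiv_M A_1D$. Choose $G_t$ and $H_s$ with
\[
(G_t,A,B'_t)\equiv_M(G,A_2,B)\quad\text{and}\quad(H_s,A,D'_s)\equiv_M(H,A_1,D).
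\]
By Lemma~\ref{lem:reasonable}, we may assume that $bd\equiv_M b^*d^*$, $A\ind[K]_M bd$, and $(G_t)_t\ind_A(H_s)_s$. By extension, we can complete $bd$ to a copy $(D'_s,B'_t,E'_{st})$ of the whole grid which is Kim-independent from $A$ over $M$.

Lemma~\ref{lem:grid} gives $s$ and $t$ with $E'_{st}\ind_{D'_sB'_t}H_sG_t$. By Lemma~\ref{lem:triangle}, the triangle with edges $G_t,H_s,E'_{st}$ is independent. It also satisfies $A\ind[K]_M E'_{st}$.

We have such a triangle for every $i$. Apply Proposition~\ref{prop:amalg}, and move the third edge of the resulting triangle to $E$ by an automorphism over $M$.
\end{proof}

\begin{lem}\label{lem:along}
Let $A,B\supseteq M$ be models with $A\ind[K,i]_M B$ for all $i$. Then $\tp(A/B)$ is consistent along every coheir sequence over $M$ starting with $B$.
\end{lem}

\begin{proof}
Let $q\supseteq\tp(B/M)$ be a global type finitely satisfiable in $M$. Write $q$ as the average type of an ultrafilter $\U$ on the set of tuples from $M$ indexed like $B$. For any model $D\supseteq M$, the identity function represents a tuple in $M^\U\subseteq D^\U$ which realizes $q|_D$. In particular, there is a copy $B^+$ of $M^\U$ over $M$ in which this tuple is $B$. Choose $B^+$ so that $\tp(B^+/AB)$ is finitely satisfiable in $B$. By symmetry and transitivity, $A\ind[K,i]_M B^+$ for all $i$.

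Put $N_0=B^+$ and $N_{j+1}=N_j^\U$. Let $B_0=B$, and let $B_{j+1}$ be the tuple represented by the identity in $N_j^\U$. Then $(B_j)_j$ is a Morley sequence in $q$. Starting from $A_0=A$, Proposition~\ref{prop:kimtriangle} gives inductively $A_{j+1}\equiv_{N_j}A_j$ with $A_{j+1}B_{j+1}\equiv_M AB$ and $A_{j+1}\ind[K,i]_M N_{j+1}$ for all $i$. Thus $A_jB_k\equiv_M AB$ for all $k\leq j$, and we finish by compactness.
\end{proof}

\begin{thm}\label{thm:nsop1}
If every $T_i$ is $\NSOP_1$, then so is $T^*$. Moreover, for models $A,B\supseteq M$,
\[
A\ind[K]_M B\iff A\ind[K,i]_M B\text{ for all }i\in I.
\]
For arbitrary tuples, $a\ind[K]_M b$ if and only if $a\in A$ and $b\in B$ for some such models.
\end{thm}

\begin{proof}
We verify Fact~\ref{fact:kim}(1). Suppose $\varphi(x;b)$ is consistent along some coheir sequence over $M$. Let $B\supseteq Mb$ be a model. Every coheir sequence starting with $b$ extends to one starting with $B$. So there are a coheir sequence $(B_j)_j$ with $B_0=B$ and a model $A\supseteq M$ containing a common solution of the formulas $\varphi(x;b_j)$. By Ramsey's theorem and compactness, we may assume that the sequence is $A$-indiscernible. It is a coheir sequence in each $\MM_i$, so $A\ind[K,i]_M B$ for all $i$. By Lemma~\ref{lem:along}, $\varphi(x;b)$ is consistent along every coheir sequence over $M$ starting with $b$. Hence $T^*$ is $\NSOP_1$.

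In the displayed equivalence, the forward direction follows from Fact~\ref{fact:kim}(2) by taking reducts. The converse is Lemma~\ref{lem:along}. The last statement follows from extension, symmetry, and monotonicity.
\end{proof}

\subsection{Preservation of $\NSOP$}\label{sec:nsop}

Suppose that $\varphi(x;y)$ has the strict order property in $\MM$. Fix a $\mu^{++}$-saturated dense linear order $J$ without endpoints, and an EM system $(M_S)_{S\subseteq J}$ with $|\Phi|\leq\mu$, such that $\varphi(\MM;a_s)\subsetneq\varphi(\MM;a_t)$ whenever $s<t$. We will show that some $T_i$ has the strict order property.

\begin{defn}
Let $X$ and $Y$ be tuples with distinguished subtuples $c$ and $a$. We say that $(X,Y)$ \emph{decides} $\varphi(c;a)$ if $\bigcup_i\tp_i(XY)$ implies $\varphi(x;y)$ or implies $\neg\varphi(x;y)$, modulo the theory of $\MM$.
\end{defn}

A \emph{certificate} is a finite conjunction of formulas from the languages $L_i$ which implies $\varphi(x;y)$ or implies $\neg\varphi(x;y)$. By compactness, $(X,Y)$ decides $\varphi(c;a)$ if and only if it satisfies a certificate. So failure to decide is type-definable, and it passes to subtuples containing $c$ and $a$.

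\begin{lem}\label{lem:decide}
There are no tuple $c$, distinct indices $(t_n)_{n<\omega}$ in $J$, and models $X_0\subseteq X_1\subseteq\dots$ such that, for all $n$:
\begin{enumerate}
\item $X_n$ contains $c$ and $M_{t_0\dots t_{n-1}}$.
\item $(X_n,M_{t_0\dots t_n})$ does not decide $\varphi(c;a_{t_n})$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose there are. Passing to a subsequence, we may assume that $(t_n)_n$ is monotone. Reversing the order and negating $\varphi$ if necessary, we may assume that it is increasing.

Let $N'$ be a model containing the EM system and all the $X_n$, and extend $\Phi$ to $N'$ so that the Skolem functions remain Skolem functions. Choose a second family $\Psi$ of Skolem functions on $N'$ under which every $X_n$ is closed. This is possible because the $X_n$ form an elementary chain. Let $J'=S+S'$, where $S$ and $S'$ have order types $\mu^+$ and $\mu^{++}$. In an elementary extension of $(N',\Phi,\Psi)$, which we embed in $\MM$ over $N'$, take a sequence $(a'_s)_{s\in\omega+J'}$ which is indiscernible over $cM$ in the expanded language and locally based on $(a_{t_n})_n$ over $cM$.

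This sequence, followed by $(a_t)_{t\in\omega^*}$, generates an EM system $(M'_Q)_{Q\subseteq J'}$ once we add constants for $(a_t)_{t\in\omega}$ to $\Phi$. Let $X$ be the $\Psi$-closure of $cM'$, and for $s\in J'$ let $G_s$ be the $\Psi$-closure of $cM'_s$. These are models of size at most $\mu$.

\textbf{Claim}: For $s\in J'$, the pair $(X,M'_s)$ does not decide $\varphi(c;a'_s)$.

\emph{Proof of claim}: A finite part of $X$ is given by $\Psi$-terms applied to $c$ and to $\Phi$-terms in $M$ and $a'_{s_1},\dots,a'_{s_k}$, where $s_1<\dots<s_k$ are in $\omega$. Enlarging this list, a finite part of $M'_s$ is given by $\Phi$-terms in $M$, the same $a'_{s_j}$, and $a'_s$. Substitute $a_{t_{n_1}},\dots,a_{t_{n_k}},a_{t_n}$ for these tuples, with $n_1<\dots<n_k<n$. The results are subtuples of $X_n$ and $M_{t_0\dots t_n}$, so they satisfy no certificate. The claim follows, since the new sequence is locally based on the old one.\qed

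Let $s<t$ in $J'$. Moving $s$ into $\omega$, as in Lemma~\ref{lem:em}, shows that $\tp(G_s/G_t)$ is finitely satisfiable in $X$. Moving both indices shows that $\tp(M'_{st}/X)$ is finitely satisfiable in $M'$. By Lemmas~\ref{lem:em} and~\ref{lem:grid}, we can therefore choose $s<t$ so that
\[
M'_s\ind_{M'}M'_t,\qquad X\ind_{M'}M'_{st},\qquad G_s\ind_X G_t,\qquad M'_{st}\ind_{M'_sM'_t}G_sG_t.
\tag{$*$}
\]

The formulas $\varphi(c;a'_s)$ and $\varphi(c;a'_t)$ have the same truth value. Suppose they are true. By the claim, there is a pair $(X^\flat,Y^\flat)$ which has the same $L_i$-type as $(X,M'_t)$ for every $i$, and for which $\varphi$ is false. By Lemma~\ref{lem:fusion}(2), $Y^\flat$ is a model and we may assume $X^\flat=X$. Let $H$ be a model containing $XY^\flat$. For each $i$, choose $H^i$ with $(H^i,X,M'_t)\equiv^i(H,X,Y^\flat)$. Since $G_t$ is a model containing $XM'_t$, we may arrange that $\tp_i(H^i/G_tG_sM'_{st})$ is finitely satisfiable in $G_t$. Then $H^i\ind_{G_t}G_sM'_{st}$, so by transitivity $(*)$ still holds with $H^i$ in place of $G_t$.

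By Lemma~\ref{lem:triangle}, the triangle with edges $G_s,H^i,M'_{st}$ is independent. Proposition~\ref{prop:amalg} now gives a triangle whose edges have the full types of $G_s$, $H$, and $M'_{st}$. It contains tuples $c,a,a'$ with $\varphi(c;a)$, $\neg\varphi(c;a')$, and $aa'\equiv a'_sa'_t$. This contradicts $\varphi(\MM;a)\subseteq\varphi(\MM;a')$. If instead both formulas are false, we replace the edge $G_s$ in the same way and reach the same contradiction.
\end{proof}

\begin{prop}\label{prop:boolean}
There are a $\mu^{++}$-saturated convex subset $J'\subseteq J$ without endpoints, an EM system $(M'_S)_{S\subseteq J'}$ whose tuples indexed by $J'$ are the $a_t$, a model $X\supseteq M'$ of size at most $\mu$, a tuple $c\in X$, and an index $t^*\in J'$, with the following properties.
\begin{enumerate}
\item For $t\in J'$, $\varphi(c;a_t)$ holds if and only if $t>t^*$.
\item There are $k<\omega$ and a Boolean combination $\chi$ of formulas from the $L_i$ such that, whenever $X'c'\equiv_{M'}Xc$, the equivalence $\chi(X',M'_t)\leftrightarrow\varphi(c';a_t)$ fails for fewer than $k$ indices $t\in J'$.
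\end{enumerate}
\end{prop}

\begin{proof}
We try to build the configuration forbidden by Lemma~\ref{lem:decide}. At stage $n$, we have $c$, indices $t_0,\dots,t_{n-1}$, and models $X_0\subseteq\dots\subseteq X_n$ of size at most $\mu$. They satisfy condition (1) of that lemma up to $n$, and condition (2) below $n$. We also have an open interval $J_n$, containing none of these indices, on which $\varphi(c;a_t)$ takes each truth value infinitely often. At stage $0$, take $J_0=J$, any $c\in\varphi(\MM;a_t)\setminus\varphi(\MM;a_s)$ with $s<t$ in $J$, and $X_0\supseteq cM$.

Given stage $n$, choose $Q^-<Q^+$ in $J_n$, of order types $\omega$ and $\omega^*$. Let $J'$ be the set of indices between $Q^-$ and $Q^+$, and fix $t^*\in J'$. The sequence $(a_t)_{t\in J_n}$ is indiscernible over $M_{t_0\dots t_{n-1}}$. So by compactness we may move $X_n$, together with $c$ and the earlier models, over $M_{t_0\dots t_{n-1}}$ to ensure that, for $t\in J_n$, $\varphi(c;a_t)$ holds exactly when $t>t^*$. For $S\subseteq J'$, put
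\[
M'_S=M_{\{t_0,\dots,t_{n-1}\}\cup Q^-\cup S\cup Q^+}.
\]
This is an EM system, with $Q^-$ and $Q^+$ in the roles of $\omega$ and $\omega^*$. Choose a model $X\supseteq X_nM'$ of size at most $\mu$.

\emph{Case 1}: There is $X'c'\equiv_{M'}Xc$ such that $(X',M'_t)$ fails to decide $\varphi(c';a_t)$ for every $t\in J'$. Replace $c,X_0,\dots,X_n$ by their copies in $X'$. This preserves their type over $M_{t_0\dots t_{n-1}}$, and $\varphi(c;a_t)$ is still false on $Q^-$ and true on $Q^+$. If it is true for some $t\in J'$, choose $t_n\in J'$ above $t$, and let $J_{n+1}$ be the part of $J_n$ below $t_n$. Otherwise, choose any $t_n\in J'$, and let $J_{n+1}$ be the part of $J_n$ above $t_n$. In either case, both truth values occur infinitely often on $J_{n+1}$. The pair $(X_n,M_{t_0\dots t_n})$ does not decide $\varphi(c;a_{t_n})$, being a subtuple of $(X',M'_{t_n})$. Choosing $X_{n+1}\supseteq X_nM_{t_0\dots t_n}$ completes stage $n+1$.

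\emph{Case 2}: There is no such $X'$. By compactness, there are a finite set $\Delta$ of certificates and $k$ indices in $J'$ such that, for every $X'\equiv_{M'}X$, the pair $(X',M'_t)$ satisfies a member of $\Delta$ for at least one of these indices $t$. By indiscernibility over $M'$, the same is true of any $k$ distinct indices in $J'$. Let $\chi$ be the disjunction of the members of $\Delta$ which imply $\varphi$. Then (1) and (2) hold.

If Case 1 occurs at every stage, then the types $\tp(cX_0\dots X_n/M_{t_0\dots t_{n-1}})$ form an increasing chain. A realization of their union contradicts Lemma~\ref{lem:decide}. So Case 2 occurs at some stage.
\end{proof}

The last ingredient is the exchange argument from Shelah's proof that an unstable theory has the independence property or the strict order property \cite[Chapter II]{She90}.

\begin{lem}\label{lem:swap}
In an $\NSOP$ theory, let $(b_t)_{t\in J'}$ be a $C$-indiscernible sequence indexed by a dense order, and let $p(x)$ be a partial type over $C$. Suppose there are infinite sets $J^-<J^+$ and a realization of $p$ for which $\psi(x;b_t)$ is false on $J^-$ and true on $J^+$. Then every assignment of truth values to the formulas $\psi(x;b_t)$ is consistent with $p$.
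\end{lem}

\begin{proof}
Fix $\theta\in p$, assuming $p$ is closed under conjunction. A finite assignment in which all false values precede all true values is consistent with $\theta$. Every finite assignment is obtained from one of these by repeatedly changing adjacent values (false, true) to (true, false). Suppose such a change, at indices $s<t$, destroys consistency. Let $\theta'$ be the conjunction of $\theta$ and the conditions at the other indices. By indiscernibility, the sets defined by $\theta'(x)\wedge\psi(x;b_r)$, for $s\leq r\leq t$, are strictly increasing. This contradicts $\NSOP$.
\end{proof}

\begin{thm}\label{thm:nsop}
If every $T_i$ is $\NSOP$, then so is $T^*$.
\end{thm}

\begin{proof}
Suppose not, and take the data of Proposition~\ref{prop:boolean}. Assign each of the finitely many formulas from which $\chi$ is built to a language $L_j$ containing it. Let $\varepsilon_j(X',t)$ be the list of truth values at $(X',M'_t)$ of the formulas assigned to $L_j$. Then $\chi(X',M'_t)$ is a function of these lists.

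By the pigeonhole principle, there are infinite sets $J^-<t^*<J^+$ in $J'$ on which the lists $\varepsilon_j(X,t)$ have constant values $\varepsilon^-_j$ and $\varepsilon^+_j$, with $\chi$ false on $J^-$ and true on $J^+$. Change $\varepsilon^-_j$ to $\varepsilon^+_j$ for one $j$ at a time. At some step, $\chi$ changes from false to true. So there are $i$ and values $\varepsilon_j\in\{\varepsilon_j^-,\varepsilon_j^+\}$, for $j\neq i$, such that substituting these values in $\chi$ gives an $L_i$-formula $\psi$ with $\psi(X,M'_t)$ false on $J^-$ and true on $J^+$.

Choose $2k$-element sets $S_0<S_1<\dots$ in $J'$, indexed by $\mu^+$. By Lemma~\ref{lem:swap} in $\MM_i$, there is $X^i\equiv^i_{M'}X$ such that $\psi(X^i,M'_t)$ is true on the first $k$ elements of each $S_\alpha$ and false on the last $k$. For $j\neq i$, indiscernibility and compactness give $X^j\equiv^j_{M'}X$ with $\varepsilon_j(X^j,t)=\varepsilon_j$ for all $t\in J'$.

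By Lemma~\ref{lem:em}(1) and Fact~\ref{fact:stable}(2), there is $\alpha$ such that $X^j\ind_{M'}M'_{S_\alpha}$ for all $j\in I$. So the $X^j$ have the same $L_\cap$-type over $M'_{S_\alpha}$. By Lemma~\ref{lem:fusion}, there is $X'$ with $X'\equiv^j_{M'_{S_\alpha}}X^j$ for all $j$, and $X'\equiv_{M'}X$. Now $\chi(X',M'_t)$ is true on the first $k$ elements of $S_\alpha$ and false on the last $k$. By Proposition~\ref{prop:boolean}(2), there are $s<t$ in $S_\alpha$ with $\varphi(c';a_s)$ and $\neg\varphi(c';a_t)$. This contradicts $\varphi(\MM;a_s)\subseteq\varphi(\MM;a_t)$.
\end{proof}

\subsection{Fusion over a simple base}

Kruckman, Tran, and Walsberg \cite{KTW2} gave a fusion of two simple theories, over a simple base, which interprets the Henson graph. A variation on their example shows that stability of the base cannot be weakened to simplicity in any of our theorems.

\begin{exmp}
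Let $L_\cap$ consist of ternary relations $R_1,R_2$, and let $L_i$ add a binary relation $E_i$, for $i=1,2$. All relations hold only on tuples of distinct elements. For $\{i,j\}=\{1,2\}$, let $\mathcal{K}_i$ be the class of finite $L_i$-structures in which all distinct $x,y,z$ satisfy
\[
E_i(x,y)\wedge E_i(y,z)\rightarrow\neg R_j(x,y,z)\wedge\bigl(R_i(x,y,z)\vee E_i(x,z)\bigr).
\]
This condition can always be met on a new triple by making $R_i$ true and $R_j$ false. So $\mathcal{K}_i$ has disjoint amalgamation, and in the theory $T_i$ of its Fra\"iss\'e limit, the relation $A\cap B\subseteq C$ satisfies the independence theorem. Thus $T_i$ is simple \cite{KP}. The condition is vacuous on triples containing a point with no $E_i$-edges. It follows that both $T_i$ have as reduct the simple theory of the generic $(R_1,R_2)$-structure.

Let $\mathcal{K}$ be the class of finite $L_\cup$-structures satisfying both conditions. Given $E_1$ and $E_2$, one can choose $R_1$ and $R_2$ on a triple to meet both conditions exactly when $E=E_1\wedge E_2$ does not violate transitivity on that triple. So $\mathcal{K}$ has amalgamation: close $E$ under transitivity, add no other $E_i$-edges, and define $R_1,R_2$ suitably on the new triples. A one-point $\mathcal{K}_i$-extension of a member of $\mathcal{K}$ lies in $\mathcal{K}$ if the new point has no $E_j$-edges. Hence the limit of $\mathcal{K}$ is a model of $T_1\cup T_2$. Its theory has quantifier elimination, and every model of $T_1\cup T_2$ has its age in $\mathcal{K}$, so this theory is the fusion. In it, $E(x,y)\vee x=y$ is a preorder with infinite strict chains.
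\end{exmp}

\section{Generic expansion and Skolemization}\label{sec:sk}

\subsection{The theories $T_{\Sk}$ and $T_{L'}$ as fusions}

Let $T$ be an $L$-theory. For each $L$-formula $\varphi(x;y)$ with $x$ a single variable, add a function symbol $f_\varphi$ and the axiom $\forall y\,(\exists x\,\varphi(x;y)\rightarrow\varphi(f_\varphi(y);y))$. Call the resulting theory $T_+$.

\begin{fact}[\cite{Win}; see {\cite[Facts 4.2 and 4.3]{KrR}}]\label{fact:winkler}
Suppose $T$ is model complete and eliminates $\exists^\infty$. Then $T_+$ has a model companion $T_{\Sk}$, which also eliminates $\exists^\infty$. For every $L'\supseteq L$, the theory $T$, viewed as an $L'$-theory, has a model companion $T_{L'}$.
\end{fact}

The observation that these theories are fusions is from \cite{KTW1,KTW2}. We give the construction in the form we need. The $\NSOP_1$ case of the next two corollaries is the main theorem of \cite{KrR}.

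\begin{cor}\label{cor:winkler}
Let $T$ be model complete and eliminate $\exists^\infty$. If $T$ is $\NSOP_n$ for some $n\geq 1$, or $\NSOP$, then $T_{\Sk}$ and $T_{L'}$ have the same property.
\end{cor}

\begin{proof}
Embeddings between models of $T$ are elementary, so we may treat each completion of $T$ separately. We may also assume that its models are infinite. Write $H$ for the home sort.

To each new symbol $f$, of arity $m$, we associate an interpretable surjection $\pi_f\colon S_f\to B_f$ with $B_f=H^m$. For a function or constant symbol, let $S_f=H\times H^m$. For a relation symbol, let $S_f=\{0,1\}\times H^m$. For a Skolem function $f_\varphi$, let $S_f$ be defined by $\varphi(x;y)\vee\neg\exists x'\,\varphi(x';y)$. In each case $\pi_f$ is the projection, and the permitted interpretations of $f$ correspond to the sections of $\pi_f$.

Let $T_1$ be $T$ with the $S_f$ and $B_f$ as new sorts, together with their coordinate maps, the maps $\pi_f$, and predicates on $B_f$ for the points whose fiber has each given finite size. This theory is model complete and bi-interpretable with $T$. Let $L_\cap$ contain only the $\pi_f$ and the fiber predicates, and let $T_\cap$ be the reduct of $T_1$. Let $T_2$ expand $T_\cap$ by a section of each $\pi_f$. Models of $T_\cap$ and $T_2$ are disjoint unions of a pure set and fibered sets, in the second case with one point marked in each fiber. Back-and-forth shows that both theories are complete, have quantifier elimination, and are stable.

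Adding the new sorts gives a bi-interpretation between $T_1\cup T_2$ and $T_+$, or $T$ viewed as an $L'$-theory, under which embeddings correspond to embeddings. So the theory corresponding to $T_{\Sk}$, or to $T_{L'}$, is the model companion of $T_1\cup T_2$. Apply Theorems~\ref{thm:nsopn}, \ref{thm:nsop1}, and~\ref{thm:nsop}.
\end{proof}

\subsection{Built-in Skolem functions}

A theory has \emph{built-in Skolem functions} if every formula of its language has a definable Skolem function. We obtain these by iteration, as in \cite[Corollary 4.9]{KrR}.

\begin{cor}\label{cor:builtin}
Every theory $T$ which eliminates $\exists^\infty$ has an expansion $T^\infty_{\Sk}$ with built-in Skolem functions such that, for all $n\geq 1$, $T^\infty_{\Sk}$ is $\NSOP_n$ if $T$ is, and $T^\infty_{\Sk}$ is $\NSOP$ if $T$ is.
\end{cor}

\begin{proof}
Let $T^0$ be the Morleyization of $T$, and let $T^{m+1}=(T^m)_{\Sk}$, which exists by Fact~\ref{fact:winkler}. These theories form a chain, and their union $T^\infty_{\Sk}$ has built-in Skolem functions. By Corollary~\ref{cor:winkler}, each $T^m$ inherits the relevant properties from $T$. A failure of any of these properties is witnessed by a single formula, which lies in the language of some $T^m$.
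\end{proof}

\subsection{A stable theory with no $\NSOP$ Skolemization}

Finally, we show that Corollary~\ref{cor:builtin} fails without elimination of $\exists^\infty$, however the Skolem functions are chosen. The idea of using an arbitrary choice function to define all subsets of a finite set goes back to Otto's work on $\varepsilon$-logic \cite{Ott}. To keep the original theory stable, we hide the subsets in hypergraphs of large girth.

\begin{fact}[\cite{EH}]\label{fact:eh}
For every $n\geq 2$, there is a finite $n$-uniform hypergraph whose incidence graph has no cycle of length at most $2n$, and in which every $2$-coloring of the vertices has a monochromatic hyperedge.
\end{fact}

We define a structure with sorts $P$ (levels), $Z$ (labels), $Y$, $X$, and $V$. It has level maps $\ell\colon Z\to P$ and $\ell\colon Y\to P$, a two-to-one surjection $\pi\colon X\to V$, and a partial function $g\colon Y\times Z\to X$, with $g(y,z)$ defined exactly when $\ell(y)=\ell(z)$. Let $\Gamma$ be the bipartite graph on $Y\cup V$ in which $y$ is joined to $\pi g(y,z)$ by an edge \emph{labeled} $z$.

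We start with the \emph{core}. Let $P=\{2,3,\dots\}$, and let the labels of level $n$ be $(n,1),\dots,(n,n)$. For each $n$ and each $W\subseteq\{1,\dots,n\}$ with $1\in W$, take a separate copy $H_{n,W}$ of the hypergraph in Fact~\ref{fact:eh}. Let $V$ be the set of all their vertices, let $X=V\times\{0,1\}$, and let $Y$ be the set of all their hyperedges. List each hyperedge $y$ of $H_{n,W}$ as $(v_1,\dots,v_n)$, give it level $n$, and put
\[
g(y,(n,j))=\begin{cases}(v_j,1)&\text{if }j\in W,\\(v_j,0)&\text{if }j\notin W.\end{cases}
\]

Next we attach trees. For each $x\in X$ and $z\in Z$, add countably infinitely many new elements $y$ of level $\ell(z)$ with $g(y,z)=x$. For each such $y$ and each other label $z'$ of that level, add a new element of $V$ with two preimages, and let $g(y,z')$ be one of them. Repeat this $\omega$ times. Let $T$ be the complete theory of the resulting structure, with constants for the elements of the core. Every model of $T$ has the following properties.
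\begin{itemize}
\item[(a)] A named level has only its named labels. Every other level has infinitely many labels.
\item[(b)] For each $y$, the map $z\mapsto\pi g(y,z)$ is injective.
\item[(c)] For each $x$ and $z$, there are infinitely many $y$ with $g(y,z)=x$.
\item[(d)] Every cycle of $\Gamma$ lies in the core, and there are finitely many cycles of each length.
\item[(e)] No finite union of balls in $\Gamma$ covers $V$.
\end{itemize}
Here (d) follows from the girth condition, and (e) holds because the graph we built has infinitely many components.

\begin{thm}\label{thm:counter}
The theory $T$ is $\omega$-stable, and every expansion of $T$ in which $\pi$ has a definable section has the strict order property. In particular, $T$ has no $\NSOP$ expansion with built-in Skolem functions.
\end{thm}

\begin{proof}
Let $\sigma$ be a definable section of $\pi$ in an expansion of a model of $T$. Consider the formula $\psi(z;y,w)$ given by
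\[
\ell(z)=\ell(y)=\ell(w)\wedge\bigl(g(y,z)\in\mathrm{im}\,\sigma\leftrightarrow g(y,w)\in\mathrm{im}\,\sigma\bigr).
\]
Color each vertex $v$ of $H_{n,W}$ by the second coordinate of $\sigma(v)$, and let $y$ be a monochromatic hyperedge. The set of $j$ with $g(y,(n,j))\in\mathrm{im}\,\sigma$ is either $W$ or its complement. As $1\in W$, in both cases $\psi(z;y,(n,1))$ defines $\{n\}\times W$. So the instances of $\psi$ contain arbitrarily long strict chains, and $\psi$ has the strict order property by compactness.

It remains to prove $\omega$-stability. Work in an $\aleph_1$-saturated model of $T$. Call a set $A$ \emph{closed} if it contains the core, is closed under $\ell$, $\pi$, $\pi^{-1}$, and $g$, contains the label of every edge with both ends in $A$, and contains every simple path with both ends in $A$. Elementary submodels are closed. For the last condition, deleting the finitely many edges on cycles of length at most $2m$ leaves at most one path of length at most $m$ between any two vertices. Hence there are only finitely many such paths in $\Gamma$, and they are algebraic over their ends.

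Suppose $A$ contains the core and satisfies the path condition, and $w\notin A$ is adjacent to $a\in A$. Then $a$ is the only neighbor of $w$ in $A$, and $A\cup\{w\}$ satisfies the path condition. Indeed, a simple path from $w$ to $A$ which does not begin with the edge $wa$ would give either a cycle through $w$, or a simple path through $w$ with both ends in $A$.

A countable closed set $A$ can be extended by the following four kinds of steps. Whenever we add an element of $V$, we also add its two preimages.
\begin{enumerate}
\item Add a new level.
\item Add a new label $z$ whose level is in $A$, and add $\pi g(y,z)$ for each $y\in A$ of that level.
\item Add a new $y$ with $g(y,z)=x$, where $z,x\in A$, and add $\pi g(y,z')$ for each other label $z'\in A$ of the same level.
\item Add an element of $V$ which is not connected to $A$.
\end{enumerate}
In (2), the added vertices are outside $A$ because $z\notin A$. In (3), they are outside $A$ by (b) and the previous paragraph. That paragraph also shows, in both cases, that they are distinct and that the only new edges are the indicated ones. So each step produces a countable closed set. Its isomorphism type over $A$ depends only on the kind of step and on the parameters $\ell(z)$ in (2), or $z$ and $x$ in (3). By (a), (c), (e), and saturation, every step can be carried out over every countable closed set, with any parameters, provided that the level in (2) is unnamed.

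Every element can be added in finitely many steps. Levels and labels are added by (1) and (2), and elements of $X$ come with their images. To add a vertex of $\Gamma$, first use (4), if necessary, to connect it to $A$. Choose a path from $A$ to the vertex, and add the levels and labels of its edges. Then proceed along the path. Each next vertex in $V$ is already present, by closure under $g$ and $\pi$, and each next vertex in $Y$ is present or can be added by (3).

It follows that the isomorphisms between countable closed sets form a back-and-forth system, so they are elementary. Over a countable elementary submodel, there are only countably many isomorphism types of extensions obtained in finitely many steps, and each extension is countable. Hence there are only countably many $1$-types over it, and $T$ is $\omega$-stable.
\end{proof}

\end{document}
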